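# Sharp relaxation to nonlinear diffusion for finite-energy solutions of kinetic and Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a second-order evolution variational inequality for weak solutions of kinetic relaxation models and of the damped Euler equations. It has three consequences, valid in every dimension. First, for semiconvex potentials the diffusion limit holds with the optimal Wasserstein rate $\varepsilon$, for unbounded and ill-prepared data with vacuum. Second, for singular interactions, including the Keller–Segel interaction, the limit holds strongly in the energy space. Third, every energy-dissipating weak solution of the damped Euler equations with finite mass, energy and second moment converges in $L^1$ to the Barenblatt solution at the optimal rate $t^{-1/(d(\gamma-1)+2)}$.

## 1. Introduction

Let $d\ge1$ and $\gamma>1$. The aggregation-diffusion equation
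$$\partial_t\rho=\Delta\rho^\gamma+\operatorname{div}(\rho\,\mathsf F[\rho]),\qquad \mathsf F[\rho]=\nabla V+\nabla K*\rho,\tag{1}$$
is the formal limit as $\varepsilon\to0$ of the kinetic equation
$$\varepsilon\partial_tf+v\cdot\nabla_xf-\mathsf F[\rho]\cdot\nabla_vf=\varepsilon^{-1}Q(f),\qquad \rho=\int f\,dv,\tag{2}$$
where $Q$ is a BGK or nonlinear Fokker–Planck operator (see Section 2). The moments of $f$ satisfy
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\varepsilon^2\big[\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)\big]+\rho u+\operatorname{div}\Pi=-\rho\,\mathsf F[\rho]\tag{3}$$
with a symmetric stress $\Pi\ge0$. The choice $\Pi=\rho^\gamma I$ gives the damped isentropic Euler equations.

### 1.1 Known results

*Kinetic limits.* Dolbeault, Markowich, Oelz and Schmeiser [10] proved the BGK limit for $K=0$ and bounded data. Choi, Kim and Tse [9] treat finite-energy data and interactions for $\gamma\le1+2/(d+2)$, by compactness and without a rate. They obtain strong convergence in $L^p$ for $p<\gamma$, which by itself does not exclude concentration of the pressure $\rho^\gamma$. For the nonlinear Fokker–Planck operator, Bouin, Dolbeault and Mellet [6] prove convergence without a rate for data dominated by an equilibrium. They get a rate for well-prepared data on the torus when the limit is smooth.

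*High-friction limits.* Marcati and Milani [17] treated weak solutions for $d=1$. In several dimensions, the relative energy method [14, 2] gives rates for well-prepared data when the limit is smooth and positive. Carrillo, Choi and Tse [7] used the Wasserstein distance for smooth Euler solutions.

*Barenblatt asymptotics.* For bounded entropy solutions in $d=1$, the $L^1$ decay exponents obtained so far are, up to an arbitrarily small loss:

- $\frac1{4(\gamma+1)}$ for $1<\gamma<3$ (Huang, Pan and Wang [13]);
- $\frac1{(\gamma+1)^2}$ for $\gamma\ge2$ (Geng and Huang [11]);
- $\frac{\gamma}{2(\gamma+1)^2}$ for all $\gamma>1$ (Luo and Xiao [15]).

Smooth small perturbations of the Barenblatt solution are treated in [16] and its sequels. I know of no convergence theorem for general finite-mass weak solutions when $d\ge2$.

### 1.2 Results

Let $\mathcal P_2$ be the probability measures on $\mathbb R^d$ with finite second moment, and let $W_1,W_2$ be the Wasserstein distances. Set $k=d(\gamma-1)$, $U(r)=r^\gamma/(\gamma-1)$, and
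$$\mathcal U(\rho)=\int U(\rho),\qquad M(\rho)=\frac12\int|x|^2\rho,\qquad 
\mathcal F(\rho)=\mathcal U(\rho)+\int V\rho+\frac12\int\rho\,K*\rho .$$
Throughout, $V\ge0$ and $K$ is even. We write $\mathcal F_+$ for $\mathcal F$ with $K$ replaced by its positive part. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm. Constants $c$ depend only on $d$ and $\gamma$. The interaction force is understood as
$$\langle\rho\nabla K*\rho,\xi\rangle=\frac12\iint\nabla K(x-y)\cdot(\xi(x)-\xi(y))\rho(x)\rho(y).$$

Given $(\rho,u,\Pi)$, put (with $0/0=0$)
$$R=\Pi-\rho^\gamma I,\qquad q=\frac{|R|^2}{\rho^\gamma+|R|},\qquad a(t)^2=\int\rho|u|^2dx,\qquad \mathcal D(t)=a(t)^2+\frac1{\varepsilon^2}\int q\,dx .$$
Solving the quadratic equation for $|R|$ gives
$$|R|\le q+\sqrt{\rho^\gamma q}.\tag{4}$$

**Definition.** An *$(\varepsilon,\Lambda)$-flow* is a distributional solution of (3) on $(0,\infty)\times\mathbb R^d$, with $\Pi\ge0$ and $\rho:[0,\infty)\to\mathcal P_2$ narrowly continuous, such that
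$$\sup_t\mathcal F_+(\rho_t)\le\Lambda,\qquad\int_0^\infty\mathcal D\,dt\le\Lambda .$$

Section 2 derives these bounds from the energy inequality alone. For the BGK model this works in the whole range $1<\gamma\le1+2/d$. For the Euler equations it works for all $\gamma>1$.

**Theorem 1 (optimal rate).** *Assume*

**(A)** *$0\le V,K\le C(1+|x|^2)$, and $V+\frac\lambda4|x|^2$ and $K+\frac\lambda4|x|^2$ are convex for some $\lambda\ge0$.*

*Let $(\rho,u,\Pi)$ be an $(\varepsilon,\Lambda)$-flow. Let $\bar\rho$ be a gradient-flow solution of (1) with $\mathcal F(\bar\rho_0)\le\Lambda$. Then for all $t\ge0$,*
$$W_2(\rho_t,\bar\rho_t)\le c\,e^{3\lambda t/2}\big(W_2(\rho_0,\bar\rho_0)+\sqrt\Lambda\,\varepsilon\big).\tag{5}$$
*If $\rho_0=\bar\rho_0$ and $\varepsilon\le1$, then also*
$$\int_0^{t_*}\!\!\int|\rho^{\gamma/2}-\bar\rho^{\gamma/2}|^2\le C\varepsilon,\tag{6}$$
*where $C$ depends only on $d,\gamma,t_*,\Lambda,V,K$ and $M(\rho_0)$.*

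For convex potentials, (5) is uniform in time.

The order $\varepsilon$ in (5) is optimal. Take $V=K=0$ and initial velocity $e/\varepsilon$ with $|e|=1$, so that the energy is independent of $\varepsilon$. By (3), the centre of mass of $\rho_t$ moves by $\varepsilon(1-e^{-t/\varepsilon^2})$, while that of $\bar\rho_t$ stays fixed.

**Theorem 2 (singular interactions).** *Assume*

**(B)** *$V$ is locally Lipschitz and $|x||\nabla V|\le C(1+|x|^2+V)$. The kernel $K$ is locally Lipschitz away from $0$, $\nabla K$ is bounded on $\{|x|>1\}$, and $|x||\nabla K|\in L^p(\{|x|<1\})$ with $1/p=\min\{1,2-2/\gamma\}$.*

*Let $(\rho^\varepsilon,u^\varepsilon,\Pi^\varepsilon)$ be $(\varepsilon,\Lambda)$-flows with $\varepsilon\to0$ and $\sup_\varepsilon M(\rho_0^\varepsilon)<\infty$. Along a subsequence, for every $t_*<\infty$, we have $\sup_{t\le t_*}W_1(\rho^\varepsilon_t,\rho_t)\to0$ and*
$$\rho^\varepsilon\to\rho\ \text{ in }L^\gamma((0,t_*)\times\mathbb R^d),\qquad\Pi^\varepsilon\to\rho^\gamma I\ \text{ in }L^1((0,t_*)\times\mathbb R^d).$$
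*The limit $\rho$ solves (1) in distributions.*

Condition (B) includes all radial potentials allowed in [9]. It also includes the kernels $\pm|x|^{-\alpha}$ with $0<\alpha<d/p$.

For the last theorem, let $\beta=1/(k+2)$. The Barenblatt solution of mass one is
$$B_t(x)=t^{-d\beta}B(x/t^\beta),\qquad U'(B)=\big(b_0-\tfrac\beta2|x|^2\big)_+ .$$
The mass and the physical constants can be normalized by scaling.

**Theorem 3 (optimal Barenblatt asymptotics).** *Let $V=K=0$, and let $(\rho,u,\Pi)$ be a $(1,\Lambda)$-flow. There is $C$ such that the following hold.*

*(a) For $t\ge1$, $\;W_2(\rho_t,B_t)\le C$ and $\frac1t\int_t^{2t}\|\rho_s-B_s\|_{L^1}^2ds\le Ct^{-2\beta}$.*

*(b) Suppose that $\Pi=\rho^\gamma I$ and that $\frac d{dt}\big(\mathcal U(\rho_t)+\frac12a^2\big)\le-a^2$ in distributions. Then*
$$\|\rho_t-B_t\|_{L^1}\le C\,t^{-\frac1{d(\gamma-1)+2}}\qquad\text{for all }t\ge1.$$

*(c) The centre of mass of $\rho_t$ has a limit $x_\infty$. If $x_\infty\ne0$, then $\liminf_{t\to\infty}t^\beta\|\rho_t-B_t\|_{L^1}>0$.*

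Bounded entropy solutions in $d=1$ satisfy the energy inequality in (b). The exponent is then $1/(\gamma+1)$, more than twice that of [15]. Our tail assumption is a finite second moment, whereas [15] assumes that the primitive of $\rho_0-B_1$ lies in $L^2$.

These theorems are statements about every solution in the stated class. For existence of kinetic solutions see [9, 6]. I do not claim existence of multidimensional Euler solutions for general data, nor a rate under (B).

### 1.3 Method

We show that $w(t)=\frac12W_2^2(\rho_t,\sigma)$ satisfies
$$\varepsilon^2w''+w'\le\mathcal F(\sigma)-\mathcal F(\rho_t)+\lambda w+c\,\varepsilon^2\mathcal D.\tag{7}$$
We then compare (7) with the evolution variational inequality of the limit by doubling the time variable. For singular forces we replace the Brenier map by a Lipschitz map that keeps the part of displacement convexity we need.

Several ingredients have precedents. The second derivative of $W_2^2$ along smooth Euler flows is estimated in [7]. Related acceleration inequalities give entropy estimates for Langevin dynamics in [3, 4]. Serre [20] tested positive tensors against Brenier maps. The Lipschitz map comes from the barycentric transport problem of Gozlan and Juillet [12]. Lemma 4 is a variant of an estimate of Berthelin and Vasseur [5]. The relative entropy in Section 7 is that of [8, 19].

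## 2. The models give $(\varepsilon,\Lambda)$-flows

A finite-energy weak Euler solution has $q=0$ and satisfies
$$\mathcal F(\rho_t)+\tfrac{\varepsilon^2}2a(t)^2+\int_0^ta^2\le E_0\quad\text{for a.e. }t.$$
If $K\ge0$ and $\rho_0\in\mathcal P_2$, it is an $(\varepsilon,E_0)$-flow. The bound on $\mathcal F$ extends to every $t$ by lower semicontinuity.

For the kinetic models, let $n=\frac2{\gamma-1}-d\ge0$. If $n>0$, let $\Psi(f)=c_*f^{1+2/n}$. If $n=0$, let $\Psi$ be $0$ on $[0,c_*]$ and $+\infty$ elsewhere. The constant $c_*$ is normalized so that
$$\min\Big\{\int\big(\tfrac12|v|^2g+\Psi(g)\big)dv:\ g\ge0,\ \int g\,dv=\rho\Big\}=U(\rho).\tag{8}$$
The minimizer is $G[\rho]=c_{\gamma,d}\big(\frac{2\gamma}{\gamma-1}\rho^{\gamma-1}-|v|^2\big)_+^{n/2}$.

The BGK operator is $Q(f)=G[\rho]-f$. Its weak entropy solutions [9] satisfy by definition
$$\mathcal F(\rho_t)+D(t)+\frac1{\varepsilon^2}\int_0^tD\le E_0,\qquad D=\iint\big(\tfrac12|v|^2f+\Psi(f)\big)-\mathcal U(\rho).\tag{9}$$
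For $n>0$, the Fokker–Planck operator is $Q(f)=\operatorname{div}_v(f\nabla_v\Psi'(f)+vf)$. Its entropy production dominates $2D$ by [8, 19], so its entropy solutions also satisfy (9).

In both cases set
$$\rho u=\varepsilon^{-1}\int vf\,dv,\qquad\Pi=\int(v-\varepsilon u)\otimes(v-\varepsilon u)f\,dv.$$
Testing (2) with cutoffs of $1$ and $v$ gives (3) whenever $\rho\,(|\nabla K|*\rho)$ is locally integrable, in particular under (A). For more singular kernels we regard (3), which is also used in [9], as part of the notion of solution.

**Lemma 4.** $\varepsilon^2\mathcal D\le8D$.

*Proof.* Fix $(t,x)$ with $\rho>0$, and put $e=\frac12\operatorname{tr}\Pi+\int\Psi(f)dv-U(\rho)$. Then $D=\int(e+\frac{\varepsilon^2}2\rho|u|^2)dx$.

For a positive definite matrix $A$, apply (8) to $v\mapsto f(\varepsilon u+A^{-1/2}v)$. This gives
$$\tfrac12\Pi:A+\int\Psi(f)dv\ge U(\rho)(\det A)^{(\gamma-1)/2}\ge U(\rho)+\tfrac12\rho^\gamma\log\det A .$$
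Take $A=I-Y$ with $Y$ symmetric and $|Y|\le\frac12$. Since $-\log\det(I-Y)\le\operatorname{tr}Y+|Y|^2$, we get $R:Y\le2e+\rho^\gamma|Y|^2$. The choice $Y=R/(2\rho^\gamma+2|R|)$ gives $q/2\le2e+q/4$, so $q\le8e$. ∎

Thus for $K\ge0$ and $\rho_0\in\mathcal P_2$, kinetic solutions are $(\varepsilon,8E_0)$-flows.

Attractive kernels $K=-\chi|x|^{-\alpha}$ with $0<\alpha<d$ are also covered. The Hardy–Littlewood–Sobolev inequality and interpolation give
$$\iint|x-y|^{-\alpha}\rho(x)\rho(y)\le C_*\int\rho^{1+\alpha/d}.$$
So the energy inequality provides $\Lambda$, independent of $\varepsilon$, if $\gamma>1+\alpha/d$, or if $\gamma=1+\alpha/d$ and $\chi C_*<2/(\gamma-1)$. Condition (B) holds in both cases. For $d\ge3$ and $\alpha=d-2$, these are the diffusion-dominated Keller–Segel model and the critical model below its critical mass.

We will repeatedly use the following consequence of the continuity equation [1, Theorem 8.3.1]:
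$$W_2(\rho_r,\rho_t)\le\int_r^ta\le\sqrt{\Lambda(t-r)}.\tag{10}$$

## 3. The Brenier map and a Lipschitz substitute

Set $L=d+1+\frac1{\gamma-1}$ and fix $\delta\in\{0,1/L\}$. Fix a probability density $\sigma\in L^\gamma$ supported in $\{|y|\le\ell\}$.

For a density $\rho\in\mathcal P_2$ and a coupling $\pi$ of $\rho$ and $\sigma$, let $T_\pi(x)=\mathbb E_\pi[y\,|\,x]$. Define
$$\Phi(\rho)=\max_\pi\int\Big(x\cdot T_\pi-\frac\delta2|T_\pi|^2\Big)\rho\,dx .$$
The maps $T_\pi$ form a convex, weakly compact subset of $L^2(\rho)$, so the maximum is attained. The optimal map $T$ is unique $\rho$-a.e. For $\delta>0$ this follows from strict concavity. For $\delta=0$, $T$ is the Brenier map and
$$\Phi(\rho)=M(\rho)+M(\sigma)-\tfrac12W_2^2(\rho,\sigma).\tag{11}$$

**Lemma 5.**

*(i) If $X\sim\rho$ and $X'\sim\rho'$, then $\Phi(\rho')\ge\Phi(\rho)+\mathbb E[(X'-X)\cdot T(X)]$. In particular, $\Phi$ is $\ell$-Lipschitz for $W_1$.*

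*(ii) $T$ can be taken to be the gradient of an $\ell$-Lipschitz convex function on $\mathbb R^d$, with $T$ itself $L$-Lipschitz if $\delta=1/L$. Let $A=\nabla T$ be its a.e. derivative and $\Omega=\{\rho>0,\ \|A\|<L\}$. Then $\det A>0$ a.e. on $\Omega$, and*
$$\int_\Omega U(\rho)(\det A)^{1-\gamma}\le\mathcal U(\sigma).$$

*(iii) $\|x-T\|_{L^2(\rho)}\le W_2(\rho,\sigma)$.*

*(iv) Let $\rho_n\to\rho$ in $W_1$ and weakly in $L^1$, with optimal maps $T_n$ as in (ii). Let $g_n\rightharpoonup g$ weakly in $L^1$, where $g=0$ a.e. on $\{\rho=0\}$. Then $\int g_n\cdot T_n\to\int g\cdot T$.*

*Proof.* Let $\pi$ be an optimal coupling.

(i) Choose $Y$ with $(X,Y)\sim\pi$, conditionally independent of $X'$ given $X$. Then $\mathbb E[Y|X']=\mathbb E[T(X)|X']$. Use $(X',Y)$ as a competitor for $\Phi(\rho')$ and apply Jensen's inequality.

(ii) We first establish the structure of $T$, together with
$$T_\#(\rho1_\Omega)\le\sigma.\tag{12}$$
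For $\delta=0$, both follow from Brenier's theorem.

Let $\delta=1/L$ and $Z=x-\delta T$. By first-order optimality, $\pi$ maximizes $\int Z(x)\cdot y\,d\pi$ among all couplings, with $Z$ held fixed. Every coupling of $Z_\#\rho$ and $\sigma$ lifts to a coupling of $\rho$ and $\sigma$. Hence the law of $(Z(x),y)$ under $\pi$ is an optimal plan for the quadratic cost. So $y\in\partial\varphi(Z(x))$ holds $\pi$-a.e., for some convex $\ell$-Lipschitz function $\varphi$.

Subdifferentials are closed and convex, so $T(x)\in\partial\varphi(Z(x))$. This means
$$Z=(I+\delta\,\partial\varphi)^{-1}x,\qquad T=(x-Z)/\delta.$$
These formulas extend $Z$ and $T$ to $\mathbb R^d$. The extension $T$ is the gradient of the Moreau envelope of $\varphi$, so it is $L$-Lipschitz and bounded by $\ell$.

On $\Omega$, the matrix $\nabla Z=I-\delta A$ is invertible. By the area formula, $Z_\#(\rho1_\Omega)$ is absolutely continuous. Therefore $\partial\varphi(Z(x))$ is a singleton for $\rho$-a.e. $x\in\Omega$. Thus $y=T(x)$ holds $\pi$-a.e. on $\Omega\times\mathbb R^d$, which proves (12).

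Let $\tilde\sigma\le\sigma$ be the density of $T_\#(\rho1_\Omega)$. McCann's Jacobian equation for gradients of convex functions [18, Theorem 4.4] gives $\rho=\tilde\sigma(T)\det A$ a.e. on $\Omega$. Hence
$$\int_\Omega\rho^\gamma(\det A)^{1-\gamma}=\int_\Omega\tilde\sigma(T)^{\gamma-1}\rho=\int\tilde\sigma^\gamma\le\int\sigma^\gamma .$$

(iii) Using the Brenier map as a competitor gives $\Phi(\rho)\ge M(\rho)+(1-\delta)M(\sigma)-\frac12W_2^2$. Jensen's inequality gives $\frac12\|T\|^2_{L^2(\rho)}\le M(\sigma)$. Therefore
$$\tfrac12\|x-T\|_{L^2(\rho)}^2=M(\rho)-\Phi(\rho)+\tfrac{1-\delta}2\|T\|_{L^2(\rho)}^2\le\tfrac12W_2^2 .$$

(iv) The $T_n$ are gradients of equi-Lipschitz convex functions. So every subsequence has a further subsequence along which $T_n\to\tilde T$ a.e. and the optimal couplings converge to some $\tilde\pi$.

By the Egorov and Dunford–Pettis theorems, weak $L^1$ convergence is preserved under multiplication by a bounded, a.e. convergent sequence. Thus $\rho_nT_n\rightharpoonup\rho\tilde T$ and $\rho_n|T_n|^2\rightharpoonup\rho|\tilde T|^2$. In particular $\tilde T=T_{\tilde\pi}$ holds $\rho$-a.e.

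The first moments of the $\rho_n$ are uniformly integrable, so the value of $\tilde\pi$ is $\lim\Phi(\rho_n)=\Phi(\rho)$. By uniqueness, $\tilde T=T$ holds $\rho$-a.e. Finally, $\int g_n\cdot T_n\to\int g\cdot\tilde T=\int g\cdot T$. ∎

The next lemma shows that the stress defect costs only $q$, which is quadratic in small $R$. This is what produces the optimal rate.

**Lemma 6.** *Let $\rho>0$, and let $\Pi,A\ge0$ be symmetric matrices. Then*
$$\Pi:(I-A)\le c\,q-U(\rho)+\begin{cases}0&\text{if }\|A\|\ge L,\\ U(\rho)(\det A)^{1-\gamma}&\text{if }\|A\|<L\text{ and }\det A>0.\end{cases}$$

*Proof.* In the first case, $A\ge L\,e\otimes e$ for some unit vector $e$. Using $\Pi\ge0$, (4) and Young's inequality,
$$\Pi:(I-A)\le(d-L)\rho^\gamma+(\sqrt d+L)|R|\le(d+1-L)\rho^\gamma+cq=cq-U(\rho).$$

In the second case, we use $z-1-\log z\ge(z-1)^2/(2L)$ for $0<z\le L$. With (4), this gives
$$\Pi:(I-A)\le-\rho^\gamma\log\det A-\frac{\rho^\gamma}{2L}|I-A|^2+(q+\sqrt{\rho^\gamma q})|I-A|\le-\rho^\gamma\log\det A+cq .$$
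Conclude with $-\log z\le(z^{1-\gamma}-1)/(\gamma-1)$. ∎

## 4. The second-order inequality for weak solutions

**Proposition 7.** *Let $J$ be a bounded open interval, $\rho\in C(J;\mathcal P_2)$ and $\Pi\ge0$. Suppose that*
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\varepsilon^2\big[\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)\big]+\rho u+\operatorname{div}(\Pi+S)=g.\tag{13}$$
*Assume that $\rho^\gamma,\rho|u|^2,\Pi,S,g\in L^1(J\times\mathbb R^d)$ and that $g=0$ a.e. on $\{\rho=0\}$. If $\delta=0$, assume also $S=0$. Then $\Phi(t)=\Phi(\rho_t)$ satisfies, in distributions on $J$,*
$$\varepsilon^2\Phi''+\Phi'\ge\int\operatorname{tr}\Pi+\mathcal U(\rho_t)-\mathcal U(\sigma)-c\int(q+|S|)+\int g\cdot T_t,\tag{14}$$
*where $T_t$ is the optimal map for $\rho_t$.*

*Proof.* We work on a compact subinterval of $J$.

**Step 1: mollification.** Let $\eta(t,x)=\chi(t)e^{-\sqrt{1+|x|^2}}$, with $0\le\chi\in C_c^\infty$ and $\iint\eta=1$. Put $\eta_n=n^{d+1}\eta(nt,nx)$, so that $|\nabla_x\eta_n|\le n\eta_n$.

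Let $\rho_n,\ j_n,\ e_n,\ S_n,\ g_n$ be the convolutions of $\rho,\ \rho u,\ \rho|u|^2,\ S,\ g$ with $\eta_n$. Then $\rho_n>0$. Define
$$u_n=j_n/\rho_n,\qquad\Pi_n=\eta_n*(\Pi+\varepsilon^2\rho u\otimes u)-\varepsilon^2\rho_nu_n\otimes u_n .$$
These fields are smooth and solve (13). By the Cauchy–Schwarz inequality, $\Pi_n\ge0$ and
$$|\nabla\rho_n|\le n\rho_n,\qquad|j_n|\le\sqrt{\rho_ne_n},\qquad|\nabla j_n|\le n\sqrt{\rho_ne_n}.$$
Hence $|\rho_nu_n\otimes u_n|\le e_n$ and $|\nabla(\rho_nu_n\otimes u_n)|\le cn\,e_n$. By generalized dominated convergence, the fields $j_n,g_n,\Pi_n,S_n,\nabla\Pi_n,\nabla S_n$ are continuous in $t$ with values in $L^1$.

**Step 2: (14) for the mollified fields.** Drop the index $n$ and fix $t$. Let $X_s$ be the flow of $u$ with $X_t(x)=x$. It exists on the whole subinterval for a.e. $x$, and $(X_s)_\#\rho_t=\rho_s$ [1, Proposition 8.1.8].

We have $\ddot X_s=\dot u(s,X_s)$, where $\dot u=\partial_tu+u\cdot\nabla u$ satisfies
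$$\varepsilon^2\rho\dot u=g-\rho u-\operatorname{div}(\Pi+S).$$
The map $s\mapsto\ddot X_s$ is continuous pointwise, and its $L^1(\rho_t)$ norm $\|\rho_s\dot u_s\|_{L^1}$ is continuous. So it is continuous in $L^1(\rho_t)$. Since $T_t$ is bounded, the function
$$\psi(s)=\Phi(t)+\int(X_s-x)\cdot T_t\,\rho_t$$
is $C^2$. By Lemma 5(i), it touches $\Phi$ from below at $s=t$. Moreover,
$$\varepsilon^2\psi''(t)+\psi'(t)=\int\big(g-\operatorname{div}(\Pi+S)\big)\cdot T_t\ge\int g\cdot T_t+\int\Pi:A-c\int|S| .$$
Here we integrated by parts with a spatial cutoff, whose error vanishes because $\Pi,S\in L^1$ and $T_t$ is bounded. For the $\Pi$ term we used $\Pi\ge0$ and the fact that the distributional derivative of $T_t$ dominates $A\,dx$. For the $S$ term we used that $T_t$ is $L$-Lipschitz when $\delta>0$.

By Lemmas 6 and 5(ii), the last expression is at least the right side of (14), which we call $r(t)$. The function $r$ is continuous. This follows from Step 1, Lemma 5(iv), and the fact that $q$ is a Lipschitz function of $(\rho^\gamma,\Pi)$.

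Let $\psi_0$ solve $\varepsilon^2\psi_0''+\psi_0'=r$. In the variable $z=e^{-t/\varepsilon^2}$, the operator $\varepsilon^2\partial_t^2+\partial_t$ becomes $\varepsilon^{-2}z^2\partial_z^2$. So $\Phi-\psi_0$, as a function of $z$, is continuous and is touched from below at each point by a $C^2$ function with nonnegative second derivative at that point. Such a function is convex. This proves (14) for the mollified fields.

**Step 3: the limit $n\to\infty$.** We have $\rho_n\to\rho$ in $L^\gamma$, and in $W_1$ uniformly in $t$. Along a subsequence, $\rho_nu_n\otimes u_n\to\rho u\otimes u$ a.e.; on $\{\rho=0\}$ this follows from the bound by $e_n$. The same bound gives convergence in $L^1$. Hence $\Pi_n\to\Pi$ and $q_n\to q$ in $L^1$.

Along a further subsequence, $\rho_n(t)\to\rho(t)$ and $g_n(t)\to g(t)$ in $L^1$ for a.e. $t$. By Lemma 5(iv), the force term converges for a.e. $t$. It is dominated by $\ell\|g_n(t)\|_{L^1}$, so it converges in $L^1_t$. All terms of (14) therefore pass to the limit. ∎

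**Corollary 8.** *Under (A), every $(\varepsilon,\Lambda)$-flow satisfies (7) in distributions, for every $\sigma\in\mathcal P_2\cap L^\gamma$.*

*Proof.* By truncating and normalizing $\sigma$, we may assume that it has compact support. Put $g=-\rho\mathsf F[\rho]$. Under (A), $\nabla V$ and $\nabla K$ grow at most linearly. Testing (3) with cutoffs of $|x|^2/2$ and $x$ gives the virial identities for $M(t)=M(\rho_t)$:
$$M'=\int\rho u\cdot x,\qquad\varepsilon^2M''+M'=\varepsilon^2a^2+\int\operatorname{tr}\Pi+\int g\cdot x.\tag{15}$$
Subtract (14) with $\delta=0$ and use (11). With $\xi=T_t-x$, we get
$$\varepsilon^2w''+w'\le\mathcal U(\sigma)-\mathcal U(\rho_t)+c\varepsilon^2\mathcal D+\int\rho\,\mathsf F[\rho]\cdot\xi .$$
Symmetrize the interaction term and use the semiconvexity of $V$ and $K$. The last integral is then at most
$$(\mathcal F-\mathcal U)(\sigma)-(\mathcal F-\mathcal U)(\rho_t)+\tfrac\lambda2\|\xi\|_{L^2(\rho_t)}^2,$$
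and the final term equals $\lambda w$. ∎

## 5. Proof of Theorem 1

Under (A), $\mathcal F$ is lower semicontinuous and $(-\lambda)$-convex along generalized geodesics. We use the following standard properties of its unique gradient flow [1, Theorems 11.2.1, 2.4.9 and 2.4.15].

The function $\bar F(s)=\mathcal F(\bar\rho_s)$ is continuous. The metric speed $b$ satisfies $\int_0^\infty b^2\le\Lambda$, so $\bar\rho$ obeys the Hölder bound in (10). For every $\nu$ of finite energy,
$$\frac d{ds}\tfrac12W_2^2(\nu,\bar\rho_s)\le\mathcal F(\nu)-\bar F(s)+\tfrac\lambda2W_2^2(\nu,\bar\rho_s)\quad\text{for a.e. }s.\tag{16}$$
For a.e. $s$ and every $\nu$,
$$\mathcal F(\nu)\ge\bar F(s)-b(s)W_2(\nu,\bar\rho_s)-\tfrac\lambda2W_2^2(\nu,\bar\rho_s).\tag{17}$$

Write $\tau=\varepsilon^2$, $F(t)=\mathcal F(\rho_t)$, and
$$W(t,s)=W_2(\rho_t,\bar\rho_s),\qquad w=\tfrac12W^2,\qquad y(t)=w(t,t),\qquad W_0=W(0,0).$$
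Choose a Lebesgue point $t_0\in(0,\tau)$ of $a$ with $a(t_0)^2\le\Lambda/\tau$. Let $\kappa(r)=\tau^{-1}e^{-r/\tau}$, and write $\kappa*h(t)=\int_{t_0}^t\kappa(t-r)h(r)\,dr$.

**Integrating (7) once.** Fix $s$. By (7), $\partial_tw(\cdot,s)$ has locally bounded variation, so the right derivative $\partial_t^+w$ exists everywhere. At Lebesgue points of $a$, (10) gives $|\partial_t^+w|\le aW$. Hence for all $t\ge t_0$ and $s\ge0$,
$$\partial_t^+w(t,s)\le\Gamma(t,s):=\tau\kappa(t-t_0)\,a(t_0)W(t_0,s)+\kappa*\big[\bar F(s)-F+\lambda w(\cdot,s)+c\tau\mathcal D\big](t).\tag{18}$$
The function $\Gamma$ is jointly continuous.

**Restricting to the diagonal.** By (18), and (16) with $\nu=\rho_t$,
$$y(t+h)-y(t)\le\int_t^{t+h}\Gamma(r,t+h)\,dr+\int_t^{t+h}\big[F(t)-\bar F(s)+\lambda w(t,s)\big]ds .$$
The function $y$ is locally absolutely continuous. So for a.e. $t>t_0$,
$$y'\le\mathcal E+\lambda y,\qquad\text{where }\ \mathcal E(t)=\Gamma(t,t)+F(t)-\bar F(t).$$
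We have $\bar F\ge0$ and $\kappa*1\le1$. By (10), $w(r,t)\le2y(t)+\Lambda(t-r)$ for $r\le t$. Therefore
$$\mathcal E(t)\le\tau\kappa(t-t_0)a(t_0)W(t_0,t)+(F-\kappa*F)+c\tau\,\kappa*\mathcal D+\lambda(2y+\Lambda\tau).$$

We integrate the first three terms over $(t_0,t)$.

- Since $W(t_0,t)\le W_0+2\sqrt{\Lambda t}$, the first contributes at most $\sqrt{\Lambda\tau}\,(W_0+3\sqrt{\Lambda\tau})$.
- By Fubini's theorem, the second contributes $\int_{t_0}^tF(r)e^{-(t-r)/\tau}dr\le\Lambda\tau$.
- The third contributes at most $c\Lambda\tau$.

Thus
$$\int_{t_0}^t\mathcal E\le c(W_0^2+\Lambda\tau)+\lambda\int_{t_0}^t(2y+\Lambda\tau).\tag{19}$$
On $[0,t_0]$, (10) gives $y\le c(W_0^2+\Lambda\tau)$. Gronwall's lemma applied to $y+\Lambda\tau$ now yields $y(t)\le ce^{3\lambda t}(W_0^2+\Lambda\tau)$. This is (5).

**The strong estimate.** Let $W_0=0$, so that $W(t,t)\le C\varepsilon$ on $[0,t_*]$. By (18), $\Gamma(t,t)\ge-a(t)W(t,t)$ a.e. Hence $F-\bar F\le\mathcal E+C\varepsilon a$ for a.e. $t>t_0$. Combining (19) with the bound $F\le\Lambda$ on $[0,t_0]$ gives
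$$\int_0^{t_*}(F-\bar F)\,dt\le C\varepsilon .$$

Let $\nu_t=(\rho_t+\bar\rho_t)/2$. It lies within $W_2$-distance $C\varepsilon$ of both $\rho_t$ and $\bar\rho_t$. The functional $\mathcal F-\mathcal U$ is Lipschitz on bounded subsets of $\mathcal P_2$. So (17) gives
$$\mathcal U(\rho_t)+\mathcal U(\bar\rho_t)-2\,\mathcal U(\nu_t)\le F-\bar F+C\varepsilon(1+b).$$
By homogeneity and strict convexity,
$$(r^{\gamma/2}-s^{\gamma/2})^2\le c\,\big[U(r)+U(s)-2U(\tfrac{r+s}2)\big]\qquad(r,s\ge0).$$
Integration in time proves (6). ∎

## 6. Proof of Theorem 2

It suffices to work on a fixed interval $[0,t_*]$ and then take a diagonal subsequence.

**Step 1: weak limits.** By (10), the second moments are bounded and the curves $\rho^\varepsilon$ are equicontinuous. Along a subsequence:

- $\rho_t^\varepsilon\to\rho_t$ in $W_1$ uniformly in $t$, and weakly in $L^1\cap L^\gamma$ for each $t$;
- $\rho^\varepsilon u^\varepsilon\rightharpoonup\rho u$ as measures, with $\iint\rho|u|^2\le\Lambda$ by lower semicontinuity;
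- $\mathcal U(\rho^\varepsilon_t)\rightharpoonup\Theta(t)$ weakly-$*$ in $L^\infty(0,t_*)$.

The limit satisfies the continuity equation and (10). By (4),
$$\|\Pi^\varepsilon-(\rho^\varepsilon)^\gamma I\|_{L^1_{t,x}}\le C\varepsilon.\tag{20}$$
The main task is to prove $\Theta\le\mathcal U(\rho_t)$ a.e.

**Step 2: the singular part of the force is a small stress.** Fix $\theta\in(0,1)$. Let $N_\theta=\nabla K\,1_{\{|z|>\theta\}}$, which is bounded. Then (13) holds with
$$g^\varepsilon=-\rho^\varepsilon(\nabla V+N_\theta*\rho^\varepsilon),$$
$$S^\varepsilon(x)=-\frac12\int_{|z|\le\theta}\int_0^1\nabla K(z)\otimes z\;\rho^\varepsilon(x+(1-s)z)\,\rho^\varepsilon(x-sz)\,ds\,dz .$$
By Young's convolution inequality,
$$\|S_t^\varepsilon\|_{L^1}\le\big\||z|\nabla K\big\|_{L^p(|z|\le\theta)}\|\rho_t^\varepsilon\|_{L^{\min(\gamma,2)}}^2\le\omega(\theta).$$
Here $\omega$ is independent of $\varepsilon$ and $t$, and $\omega(\theta)\to0$ as $\theta\to0$ because $p<\infty$.

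By (B), $\int(1+|x|)|g_t^\varepsilon|\le C_\theta$. Also, $N_\theta*\rho_t^\varepsilon$ converges boundedly and pointwise. Hence for each $t$,
$$g_t^\varepsilon\rightharpoonup g_t:=-\rho_t(\nabla V+N_\theta*\rho_t)\quad\text{weakly in }L^1,\qquad\int(1+|x|)|g_t|\le C_\theta.$$

**Step 3: two inequalities for the limit.** Fix a compactly supported $\sigma$, and apply Proposition 7 with $\delta=1/L$. Let $\varepsilon\to0$, using (20) and Lemma 5(i) and (iv). For a.e. $t$,
$$\frac d{dt}\Phi(\rho_t)\ge(k+1)\Theta-\mathcal U(\sigma)-c\,\omega(\theta)+\int g\cdot T_t.\tag{21}$$

Next, test the momentum equation in (13) with a nonnegative function of time multiplied by $\xi=x\,\zeta(|x|/r)$. Here $\zeta$ is a nonincreasing cutoff equal to $1$ near $0$, so $\operatorname{div}\xi\le d$ and $|\nabla\xi|\le c$. Let $\varepsilon\to0$ and then $r\to\infty$. For a.e. $t$,
$$\frac d{dt}M(\rho_t)=\int\rho u\cdot x\le k\Theta+c\,\omega(\theta)+\int g\cdot x.\tag{22}$$

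**Step 4: no energy defect.** Apply Lemma 5(i) to an optimal coupling of $\rho_t$ and $\rho_{t-h}$. This gives
$$(\Phi-M)(\rho_t)-(\Phi-M)(\rho_{t-h})\le\|x-T_t\|_{L^2(\rho_t)}W_2(\rho_t,\rho_{t-h})+\tfrac12W_2^2(\rho_t,\rho_{t-h}).$$
By Lemma 5(iii), it follows that $\frac d{dt}(\Phi-M)(\rho_t)\le a(t)W_2(\rho_t,\sigma)$ a.e. Subtracting (22) from (21), we obtain
$$\Theta(t)\le\mathcal U(\sigma)+c\,\omega(\theta)+a(t)W_2(\rho_t,\sigma)+\int g_t\cdot(x-T_t).\tag{23}$$

Choose a countable family of compactly supported densities that is dense in $\mathcal P_2\cap L^\gamma$ for the distance $W_2+\|\cdot\|_{L^\gamma}$. For a.e. $t$, (23) holds for all $\sigma$ in this family. Fix such a $t$, and let $\sigma\to\rho_t$ within the family.

By Lemma 5(iii), $T_t\to x$ in $L^2(\rho_t)$. These maps are $L$-Lipschitz, so they obey a common bound $C(1+|x|)$. By dominated convergence, the last term in (23) tends to zero. Thus $\Theta(t)\le\mathcal U(\rho_t)+c\,\omega(\theta)$.

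Letting $\theta\to0$, we get $\lim\iint(\rho^\varepsilon)^\gamma\le\iint\rho^\gamma$. Since $L^\gamma$ is uniformly convex, $\rho^\varepsilon\to\rho$ strongly in $L^\gamma$. By (20), $\Pi^\varepsilon\to\rho^\gamma I$ in $L^1$.

**Step 5: the equation.** Pass to the limit in (13). Against any fixed test field, $\rho u+\nabla\rho^\gamma-g$ is $O(\omega(\theta))$. As $\theta\to0$, $g\to-\rho\mathsf F[\rho]$ in distributions. Hence $\rho u=-\nabla\rho^\gamma-\rho\mathsf F[\rho]$, and the continuity equation becomes (1). ∎

## 7. Proof of Theorem 3

The curve $t\mapsto B_{t+1}$ is a gradient flow of $\mathcal U$, and $W_2(B_t,B_{t+1})$ is bounded. Enlarging $\Lambda$ if necessary, Theorem 1 with $\lambda=0$ gives
$$y(t):=\tfrac12W_2^2(\rho_t,B_t)\le C\qquad(t>0).\tag{24}$$
In particular $M(t)\le Ct^{2\beta}$ for $t\ge1$. We will use that $\beta<\frac12$ and $k\beta=1-2\beta$.

**Step 1: the relative entropy controls the $L^1$ distance.** Define
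$$H(t)=\mathcal U(\rho_t)-\mathcal U(B_t)+\frac\beta t\big(M(\rho_t)-M(B_t)\big).$$
The function $U'(B_t)+\frac\beta{2t}|x|^2$ is constant on the support of $B_t$ and larger outside it. Since the masses agree,
$$H\ge\int\big[U(\rho_t)-U(B_t)-U'(B_t)(\rho_t-B_t)\big]\ge\frac1c\int_{B_t>0}B_t^{\gamma-2}(B_t-\rho_t)_+^2 .$$
Also $\|\rho_t-B_t\|_{L^1}=2\int(B_t-\rho_t)_+$ and $\int_{B_t>0}B_t^{2-\gamma}=Ct^{k\beta}$. The last integral is finite because $(2-\gamma)/(\gamma-1)>-1$. By the Cauchy–Schwarz inequality,
$$\|\rho_t-B_t\|_{L^1}^2\le Ct^{1-2\beta}H(t).\tag{25}$$

**Step 2: an averaged bound on $H$.** Let $\Phi(t)=\Phi(\rho_t)$ with $\delta=0$ and $\sigma=B$. By Lemma 5(i), $|\Phi'|\le Ca$. Dilations preserve optimal plans, so
$$\tfrac12W_2^2(\rho_t,B_s)=M(t)+s^{2\beta}M(B)-s^\beta\Phi(t).$$
For each $s>0$, inequality (7) therefore reads
$$M''+M'-s^\beta(\Phi''+\Phi')\le\mathcal U(B_s)-\mathcal U(\rho_t)+c\mathcal D.\tag{26}$$

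By (15), $M''\in L^1_{\rm loc}$. So $\Phi''$ is a measure with nonnegative singular part. For a.e. $t$, the inequality between the densities in (26) holds for all rational $s$, hence for all $s$. We may therefore put $s=t$ in (26).

Let $z=M'-t^\beta\Phi'$. By (10) and (24), $|z|\le aW_2(\rho_t,B_t)\le Ca$ a.e. Differentiating, and using (26),
$$y'=z+\frac\beta t\big(y+M(B_t)-M\big),\qquad z'+z\le\mathcal U(B_t)-\mathcal U(\rho_t)+c\mathcal D-\beta t^{\beta-1}\Phi' .$$
Adding these gives
$$(y+z)'+H\le c\mathcal D+\frac\beta ty+Ct^{\beta-1}a .$$
Test this against a cutoff that equals $1$ on $[t,2t]$, is supported in $[t/2,4t]$, and has derivative $O(1/t)$. Use $H\ge0$, (24), $\int\mathcal D\le\Lambda$ and $\int_{t/2}^{4t}a\le C\sqrt t$. We obtain
$$\int_t^{2t}H(s)\,ds\le C\qquad(t\ge1).\tag{27}$$
Together with (24) and (25), this proves (a).

**Step 3: a pointwise bound for Euler solutions.** Let $e_0=\mathcal U(B)+\beta M(B)$, so that $H=\mathcal U(\rho_t)+\frac\beta tM-e_0t^{-k\beta}$. Expanding $\int\rho|u-\beta x/t|^2\ge0$ gives
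$$a^2\ge\frac{2\beta}tM'-\frac{2\beta^2}{t^2}M.$$
The energy inequality in (b) now yields
$$\Big(H+\frac{a^2}2\Big)'\le-a^2+\frac\beta tM'-\frac\beta{t^2}M+k\beta e_0t^{-k\beta-1}\le\frac\beta t\big(k\,\mathcal U(\rho_t)-M'-kH\big)\le\frac\beta tM''.$$
The last step uses $H\ge0$ and (15), which here reads $M''+M'=a^2+k\,\mathcal U(\rho_t)$.

Set $\mathcal N=H+\frac12a^2-\frac\beta tM'$. For $t\ge1$ we have $|M'|\le a\sqrt{2M}\le Ct^\beta a$. Hence
$$\mathcal N'\le\frac\beta{t^2}M'\le Ct^{\beta-2}a,\qquad H-\frac Ct\le\mathcal N\le H+a^2+\frac Ct .$$
By (27), for a.e. $t\ge2$,
$$\mathcal N(t)\le\frac2t\int_{t/2}^t\mathcal N+C\int_{t/2}^ts^{\beta-2}a(s)\,ds\le\frac Ct .$$
So $H(t)\le C/t$ for a.e. $t\ge2$, and for every $t\ge2$ by lower semicontinuity. Now (25) proves (b), the range $1\le t\le2$ being trivial.

**Step 4: optimality.** By (3), the centre of mass $\bar x(t)=\int x\rho_t$ satisfies $\bar x''+\bar x'=0$. So it converges to some $x_\infty$.

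Choose $\phi\in C_c^2$ with $\phi(x)=x\cdot x_\infty$ near the support of $B$. Apply Taylor's formula along an optimal coupling of $\rho_t$ and $B_t$, and use (24). This gives
$$\int\phi(x/t^\beta)(\rho_t-B_t)\,dx=t^{-\beta}\,x_\infty\cdot\bar x(t)+O(t^{-2\beta}).$$
The left side is at most $\|\phi\|_\infty\|\rho_t-B_t\|_{L^1}$, which proves (c). ∎
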